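\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[textheight=21cm,textwidth=6in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\med}{\operatorname{med}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\begin{document}

\title[Cubical coarse median structures on Coxeter groups]
{Cubical coarse median structures on Coxeter groups are determined by virtually abelian parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two cocompact cubulations of a Coxeter group induce the same coarse median structure as soon as they agree on the virtually abelian parabolic subgroups. The main tool is the cubical flat torus theorem of Wise and Woodhouse. As an application, we show that a right-angled Coxeter group has either exactly one or infinitely many cubical coarse median structures, and we read off the alternative from the defining graph. This settles a two-part conjecture of Fioravanti, Levcovitz and Sageev: one part is true, and holds for all Coxeter groups, while the other is false.
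\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group. In this paper, a \emph{cubulation} of $G$ is a proper and cocompact action by cubical automorphisms on a $\CAT$ cube complex $X$. Any three vertices of $X$ have a median, denoted by $\med$. Fix a vertex $o$, and for $a,b,c\in G$ choose
\[
\mu_X(a,b,c)\in G\quad\text{such that}\quad \mu_X(a,b,c)\,o\ \text{ is as close as possible to }\ \med(ao,bo,co).
\]
Up to bounded error, $\mu_X$ is $G$-equivariant and independent of the choices. Two cubulations $X$ and $Y$ \emph{agree on} a subgroup $H$ if $\mu_X$ and $\mu_Y$ are at bounded distance on $H^3$. A \emph{cubical coarse median structure} on $G$ is a class of cubulations that agree on $G$.

These structures are special cases of Bowditch's coarse medians~\cite{Bow}, and they were studied systematically by Fioravanti, Levcovitz and Sageev~\cite{FLS}. A subgroup is \emph{convex-cocompact} in $X$ if it acts cocompactly on a nonempty convex subcomplex. Two cubulations induce the same structure exactly when they have the same convex-cocompact subgroups; see~\cite[Introduction]{FLS}. A hyperbolic group has at most one such structure~\cite{NWZ}, whereas $\mathbb Z^2$ has infinitely many. Further uniqueness results, for products of hyperbolic spaces and for relatively hyperbolic groups, were obtained by Fioravanti and Sisto~\cite{FS}.

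For right-angled Coxeter groups, the problem is governed by the squares of the defining graph.

\begin{definition}[Diagonals, bonded squares and loose squares]
Let $\Gamma$ be a finite simplicial graph. The right-angled Coxeter group $W_\Gamma$ is generated by the vertices of $\Gamma$, which are involutions, and adjacent vertices commute. A \emph{diagonal} is a pair of non-adjacent vertices. An induced square of $\Gamma$ is \emph{bonded} if it has exactly three vertices in common with another induced square. Otherwise it is \emph{loose}.
\end{definition}

By~\cite[Theorem~B(2)]{FLS}, a cubulation of $W_\Gamma$ in which every diagonal generates a convex-cocompact subgroup induces the same structure as the Davis complex. It follows that $W_\Gamma$ has a unique structure when every induced square is bonded~\cite[Corollary~C]{FLS}. The converse of this corollary was left open there, together with the following conjecture.
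\begin{enumerate}[\rm (a)]
\item Each $W_\Gamma$ has only finitely many cubical coarse median structures.
\item Such a structure is determined by its restrictions to the maximal virtually abelian parabolic subgroups.
\end{enumerate}

Our main theorem proves (b). It does not require the group to be right-angled, nor either cubulation to be a standard one.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $X$ and $Y$ be cubulations of $W$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $X$ and $Y$ induce the same coarse median structure on $W$.
\item $X$ and $Y$ agree on every maximal virtually abelian standard parabolic subgroup.
\item A cyclic subgroup of a virtually abelian standard parabolic subgroup is convex-cocompact in $X$ if and only if it is convex-cocompact in $Y$.
\end{enumerate}
\end{theorem}

As an application, we obtain an explicit complete invariant in the right-angled case. A \emph{marking} of $\Gamma$ is a set of loose squares, no two of which share a diagonal, with a positive rational number attached to each square as its \emph{slope}.

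\begin{theorem}\label{thm:racg}
Every cubulation of $W_\Gamma$ has an associated marking of $\Gamma$, and two cubulations induce the same coarse median structure if and only if their markings are equal. Every loose square occurs, with every slope, in the marking of some cubulation.

Consequently, $W_\Gamma$ has exactly one cubical coarse median structure if all induced squares of $\Gamma$ are bonded, and countably infinitely many otherwise.
\end{theorem}

This proves the converse of~\cite[Corollary~C]{FLS}, and shows that (a) fails whenever $\Gamma$ has a loose square. In particular, (b) does not imply (a), contrary to a remark in~\cite{FLS}. The reason is that the $\pi/4$-rotated action of $D_\infty\times D_\infty$ on the square tiling, which appears in~\cite{FLS}, has a parameter: the ratio of the translation lengths of the two factors. Loose squares also occur in groups that are far from products. For instance, the reflection group of the right-angled ideal octahedron is defined by the $1$-skeleton of a cube, and all six of its induced squares are loose. We do not determine which markings with several squares occur; see Question~\ref{q}.

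The strategy is modeled on the computation by Kim and Kim~\cite{KK} of the maximal rank of free abelian subgroups of generalized cactus groups. They use the cubical flat torus theorem~\cite{WW} to replace an abelian subgroup by a convex product of quasilines, translate this product into a condition on the Coxeter diagram, and then show by explicit construction that the condition is sharp. We apply this scheme to an arbitrary cubulation, and keep track of the directions of the quasilines rather than their number. The same theorem underlies~\cite[Corollary~C]{FLS} and Haettel's study of cubulated Artin groups~\cite{Hae}.

To pass from flats to the whole group, we compare two medians one residue at a time. Here we use the fact that $\CAT$ geodesics almost respect the walls of a Coxeter group, which goes back to Mihalik and Tschantz~\cite{MT}, and the grid lemma of Caprace and Marquis~\cite{CM}. The induction is in the spirit of hierarchical hyperbolicity, studied for Coxeter groups in~\cite{CCT}, but it uses no result from that theory. It is also independent of~\cite[Theorem~B]{FLS}.

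Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:cc}, we find parabolic subgroups that are convex-cocompact in every cubulation. Section~\ref{sec:bound} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:racg} that of Theorem~\ref{thm:racg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Walls and residues}
We refer to~\cite{Davis} for background. Let $(W,S)$ be a Coxeter system with $S$ finite, and let $d$ be the word metric. For $\Lambda\subset S$, put $W_\Lambda=\langle\Lambda\rangle$, and let $\Lambda^\perp$ be the set of elements of $S\setminus\Lambda$ that commute with all of $\Lambda$. The \emph{components} of $\Lambda$ are taken in the Coxeter diagram, and $\Lambda$ is \emph{irreducible} if it has just one. An irreducible set is \emph{spherical} if $W_\Lambda$ is finite, \emph{affine} if $W_\Lambda$ is a Euclidean reflection group, and \emph{indefinite} otherwise. The infinite dihedral group counts as affine. In the indefinite case, $W_\Lambda$ is not virtually abelian.

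Each reflection $r$ determines a \emph{wall}, which divides $W$ into two \emph{halfspaces}. We identify the wall with $r$. The distance $d(u,v)$ is the number of walls separating $u$ from $v$. The \emph{carrier} of $r$ is $N(r)=\{w\mid d(w,rw)=1\}$, and
\begin{equation}\label{eq:disp}
d(w,N(r))\le d(w,rw)\le 2d(w,N(r))+1 .
\end{equation}
Two walls \emph{cross} if each halfspace of one meets each halfspace of the other. A \emph{chain} is a sequence of walls bounding strictly nested halfspaces. A wall that crosses both ends of a chain crosses all of its members. By~\cite{NR}, there is an upper bound $\kappa$ on the size of a family of pairwise crossing walls.

\begin{lemma}\label{lem:chain}
Let $\mathcal M$ be a set of walls separating $u$ from $v$. Then $\mathcal M$ contains a chain with at least $|\mathcal M|/\kappa$ members. If $d(u,N(r))\le D$ for all $r\in\mathcal M$, then $|\mathcal M|\le\kappa(D+1)$.
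\end{lemma}

\begin{proof}
Order the halfspaces containing $v$ by inclusion. Incomparable ones have crossing walls, so the first claim follows from Dilworth's theorem. The carrier of the last wall of a chain is separated from $u$ by all the other walls of the chain. This gives the second claim.
\end{proof}

A \emph{residue of type $\Lambda$} is a coset $R=wW_\Lambda$. A wall \emph{crosses} $R$ if it separates two elements of $R$. This happens exactly when its reflection lies in the stabilizer $wW_\Lambda w^{-1}$ of $R$. The nearest point projection $g_R\colon W\to R$ is $1$-Lipschitz, and the walls separating $u$ from $g_R(u)$ do not cross $R$. Hence
\[
d_R(u,v):=d(g_R(u),g_R(v))
\]
is the number of walls that cross $R$ and separate $u$ from $v$.

\subsection{Parabolic closures}
The stabilizers of residues are the \emph{parabolic subgroups}. Every subset $A\subset W$ lies in a smallest one, denoted by $\Pc(A)$. If $A$ stabilizes a residue $R$, then $\Pc(A)$ is the stabilizer of a residue contained in $R$.

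\begin{theorem}[\cite{Deo}, {\cite[\S3.1 and Corollary~6.3.10]{Kra}}, \cite{Par}]\label{thm:krammer}
Let $\Lambda\subset S$ be irreducible and not spherical.
\begin{enumerate}[\rm (i)]
\item The normalizer of $W_\Lambda$ is $W_\Lambda\times W_{\Lambda^\perp}$, and its centralizer is $W_{\Lambda^\perp}$.
\item If $\Lambda$ is indefinite, there is $g\in W_\Lambda$ such that, for all $n\ne0$, we have $\Pc(g^n)=W_\Lambda$ and $\langle g\rangle$ has finite index in the centralizer of $g^n$ in $W_\Lambda$.
\end{enumerate}
\end{theorem}

We call an element as in (ii) \emph{generic}. It always has a conjugate $g'$ in $W_\Lambda$ with $\langle g\rangle\cap\langle g'\rangle=1$. Otherwise, there would be $n\neq0$ with $sg^ns=g^{\pm n}$ for all $s\in\Lambda$, and $W_\Lambda$ would be virtually cyclic.

We need the following part of the grid lemma.

\begin{theorem}[{\cite[Lemma~2.8]{CM}}]\label{thm:grid}
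There is a constant $\nu=\nu(W,S)$ with the following property. Let $r_0,\dots,r_k$ and $r'_0,\dots,r'_l$ be chains with $k,l>2\nu$, such that every $r_i$ crosses every $r'_j$. Then either $\Pc(r_0,\dots,r_k)$ is of irreducible affine type, or $\Pc(r_\nu,\dots,r_{k-\nu})$ and $\Pc(r'_\nu,\dots,r'_{l-\nu})$ centralize each other.
\end{theorem}

\subsection{Cube complexes and quasilines}
Let $X$ be a cubulation of a group $G$. We write $d_X$ for the graph metric on the vertices, and $I(x,y)$ for the set of vertices on combinatorial geodesics from $x$ to $y$. We write $[x,y]$ for the $\CAT$ geodesic. Convex subcomplexes are convex in the $\CAT$ metric, so $[x,y]$ lies in the subcomplex spanned by $I(x,y)$.

A convex subcomplex $C$ has a \emph{gate map} $\pi_C$, the nearest point projection for $d_X$. This map is $1$-Lipschitz and preserves medians. For a convex subcomplex $C'$, the image $\pi_C(C')$ is convex, and it is crossed exactly by the hyperplanes that cross both $C$ and $C'$. Moreover,
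\begin{equation}\label{eq:interval}
d_X(x,C)\le d_X(z,C)+d_X(z',C)\qquad\text{for all }x\in I(z,z'),
\end{equation}
because a hyperplane separating $x$ from $C$ separates $z$ or $z'$ from $C$.

Convex-cocompactness is invariant under conjugation and commensurability, and passes to finite intersections~\cite[Lemma~2.4]{FLS}. A virtually abelian subgroup is \emph{highest} if it is not virtually contained in a free abelian subgroup of larger rank. A \emph{quasiline} is a $\CAT$ cube complex quasi-isometric to $\R$.

\begin{theorem}[{\cite[Theorem~3.6]{WW}}]\label{thm:WW}
Let $X$ be a cubulation of $G$. A highest virtually abelian subgroup of rank $k$ acts cocompactly on a convex subcomplex of $X$ that is a product of $k$ quasilines.
\end{theorem}

\section{Finding convex-cocompact parabolic subgroups}\label{sec:cc}

We first describe the median on a convex-cocompact abelian subgroup; compare~\cite[Section~3]{FLS}.

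\begin{lemma}\label{lem:frame}
Let $X$ be a cubulation of $G$, and let $T\cong\mathbb Z^k$ be convex-cocompact in $X$, where $k\geq1$. There is a set of $k$ linearly independent rational lines in $T\otimes\R$, called the \emph{frame} of $T$, with the following properties.
\begin{enumerate}[\rm (i)]
\item A subgroup of $T$ is convex-cocompact if and only if its linear span is a sum of lines of the frame.
\item If $T$ is convex-cocompact in a second cubulation $Y$ and has the same frame there, then $X$ and $Y$ agree on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:WW} to the action of $T$ on a cocompact convex subcomplex. We obtain a $T$-cocompact convex product of quasilines $C_1\times\dots\times C_k$. By~\cite[Proposition~2.6]{CS}, a finite-index subgroup $T_0$ preserves each factor.

Some $t\in T_0$ is hyperbolic on $C_i$, and its minimal set splits as the product of a line and a bounded set. The group $T_0$ preserves this splitting, translates the line, and fixes the circumcenter of the bounded factor~\cite[Theorem~II.6.8]{BH}. Hence $T_0$ acts by translations on a geodesic line in $C_i$, through a homomorphism $\varphi_i\colon T_0\to\R$. This line is at finite Hausdorff distance from $C_i$. The image of $\varphi_i$ is discrete, since $C_i$ is locally finite.

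The map $\varphi=(\varphi_1,\dots,\varphi_k)$ embeds $T_0$ as a lattice in $\R^k$. Let the frame consist of the preimages of the coordinate axes. These lines are rational because each $\varphi_i$ has cyclic image.

The convex hull of an orbit in $\prod C_i$ is the product of the hulls of its projections. Each of these is either bounded or coarsely all of $C_i$, which proves (i). In a quasiline, the median of three points near the line is near the middle one. So, up to bounded error, $\varphi$ carries $\mu_X$ to the coordinatewise median of $\R^k$. This median is unchanged by permuting and rescaling the coordinates, which proves (ii).
\end{proof}

The next lemma is a variant of results in~\cite{Hae} and~\cite[Lemma~2.4]{FLS}. We include a proof of the form that we need. We write $Z(B)$ for the centralizer of $B$ in $G$.

\begin{lemma}\label{lem:centralizer}
Let $X$ be a cubulation of $G$, and let $B$ be a convex-cocompact abelian subgroup. Put $n=(\dim X)!$ and $B^n=\{b^n\mid b\in B\}$. If $Z(B)$ has finite index in $Z(B^n)$, then $Z(B)$ is convex-cocompact.
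\end{lemma}

\begin{proof}
Among the nonempty $B$-cocompact convex subcomplexes, choose a minimal one, $C$. For $z\in Z(B)$, the subcomplex $\pi_C(zC)$ is convex and $B$-invariant, so it equals $C$. Applying this to $z$ and $z^{-1}$, we see that $C$ and $zC$ are crossed by the same hyperplanes.

Let $H$ be the convex hull of the union of all the $zC$. A hyperplane that crosses $H$ but not $C$ separates $z_1C$ from $z_2C$ for some $z_1,z_2\in Z(B)$. The group $B$ permutes the finitely many halfspaces that contain $z_1C$ and miss $z_2C$. Two halfspaces in a finite orbit cannot be strictly nested, so their hyperplanes cross. Thus each orbit has at most $\dim X$ members, and $B^n$ fixes each of these halfspaces.

It follows that, for a vertex $x\in H$ and $b\in B^n$, every hyperplane separating $x$ from $bx$ crosses $C$. Therefore
\[
d_X(x,bx)=d_X(\pi_C(x),b\,\pi_C(x)).
\]
For fixed $b$, the right-hand side is bounded independently of $x$, because $B$ is abelian and acts cocompactly on $C$.

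Let $b_1,\dots,b_m$ generate $B^n$. Given a vertex $x\in H$, choose $g\in G$ with $go$ nearest to $x$. By properness, there are only finitely many possibilities for the tuple $(g^{-1}b_ig)_i$. Hence $g$ lies in one of finitely many right cosets of $Z(B^n)$. So $H$ lies in a bounded neighborhood of $Z(B^n)o$, and hence of $Z(B)o$. Since $Z(B)$ preserves $H$, it acts cocompactly on $H$.
\end{proof}

For an irreducible affine set $\Lambda\subset S$, let $\Lambda^+$ be the union of $\Lambda$ and the affine components of $\Lambda^\perp$. The group $W_{\Lambda^+}$ is virtually abelian.

\begin{proposition}\label{prop:cc}
Let $X$ be any cubulation of $W$, and let $\Lambda\subset S$ be irreducible.
\begin{enumerate}[\rm (i)]
\item If $\Lambda$ is affine, then $W_{\Lambda^+}$ is convex-cocompact in $X$.
\item If $\Lambda$ is indefinite, then $W_{\Lambda^\perp}$ is convex-cocompact in $X$.
\end{enumerate}
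\end{proposition}

\begin{proof}
Put $\Lambda_0=\Lambda$, and let $\Lambda_1,\dots,\Lambda_m$ be the non-spherical components of $\Lambda^\perp$. If $\Lambda_i$ is affine, let $A_i=A_i'$ be the translation subgroup of $W_{\Lambda_i}$. If $\Lambda_i$ is indefinite, let $A_i$ and $A_i'$ be cyclic groups generated by generic elements of $W_{\Lambda_i}$, with $A_i\cap A_i'=1$.

We claim that $B_0\times\dots\times B_m$ is highest for every choice of $B_i\in\{A_i,A_i'\}$. Let $A$ be an abelian group containing a finite-index subgroup of this product. Every nontrivial element of $B_0$ has parabolic closure $W_\Lambda$. In the affine case, this is because the proper parabolic subgroups of $W_\Lambda$ are finite. So $A$ normalizes $W_\Lambda$, and it lies in $W_\Lambda\times W_{\Lambda^\perp}$ by Theorem~\ref{thm:krammer}. The projection of $A$ to $W_{\Lambda_i}$ centralizes a finite-index subgroup of $B_i$, so it is virtually contained in $B_i$. This proves the claim.

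By Theorem~\ref{thm:WW}, all these products are convex-cocompact. Let $T$ be the product of the $A_i$ with $i\ge1$ and $\Lambda_i$ affine. Then
\[
B:=A_0\times T=(A_0\times A_1\times\dots\times A_m)\cap(A_0\times A_1'\times\dots\times A_m')
\]
is convex-cocompact. If $\Lambda$ is affine, then $B$ has finite index in $W_{\Lambda^+}$, and (i) follows.

Suppose that $\Lambda$ is indefinite. By Theorem~\ref{thm:krammer}, the centralizer of $B^n$ is commensurable with $A_0\times W_{\Lambda^\perp}$ for every $n\ge1$. So $A_0\times W_{\Lambda^\perp}$ is convex-cocompact by Lemma~\ref{lem:centralizer}. The same holds for $A_0'\times W_{\Lambda^\perp}$, and the intersection of these two groups is $W_{\Lambda^\perp}$.
\end{proof}

\section{Bounding the distance between two medians}\label{sec:bound}

Fix cubulations $X$ and $Y$ of $W$, with base vertices. In this section, \emph{bounded} and \emph{close} refer to constants that depend only on these data and on constants already fixed. In particular, they do not depend on the elements, walls or residues under consideration.

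\subsection{Walls and cubulations}
The orbit map $w\mapsto wo$ is a quasi-isometry. So, by~\eqref{eq:disp}, an element $w$ is close to $N(r)$ if and only if $r$ moves $wo$ a bounded distance. Any path in $X$ can be followed, at bounded distance, by a sequence $w_0o,w_1o,\dots$ with $d(w_i,w_{i+1})$ bounded. Therefore:
\begin{itemize}
\item[$(*)$] If $r$ separates $u$ from $v$, then any path from a point close to $uo$ to a point close to $vo$ passes close to $N(r)o$. In particular, it contains a point that $r$ moves a bounded distance.
\end{itemize}

The following lemma is essentially the observation behind~\cite{MT}.

\begin{lemma}\label{lem:track}
For every $E$ there is $D$ with the following property. Let $u,v,w\in W$, and suppose that $wo$ is within distance $E$ of $[uo,vo]$. If a wall $r$ separates $w$ from both $u$ and $v$, then $d(w,N(r))\le D$.
\end{lemma}

\begin{proof}
Let $z$ be a point of $[uo,vo]$ within distance $E$ of $wo$. By $(*)$, each of the segments $[uo,z]$ and $[z,vo]$ contains a point that $r$ moves a bounded distance. The displacement function of $r$ is convex in the $\CAT$ metric. Hence $r$ moves $z$, and so also $wo$, a bounded distance.
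\end{proof}

\begin{lemma}\label{lem:gate}
Suppose that $W_J$ is convex-cocompact in $X$, where $J\subset S$. Then, for every residue $R$ of type $J$ and all $a,b,c\in W$, the element $g_R(\mu_X(a,b,c))$ is close to $\mu_X(g_R(a),g_R(b),g_R(c))$.
\end{lemma}

\begin{proof}
By equivariance, we may assume that $R=W_J$. Let $C$ be a $W_J$-cocompact convex subcomplex. Since $\pi_C$ is $1$-Lipschitz and preserves medians, it is enough to show that $\pi_C(uo)$ is close to $g_R(u)o$ for every $u\in W$.

Choose $v\in W_J$ with $vo$ close to $\pi_C(uo)$, and let $r$ be a wall separating $v$ from $g_R(u)$. Then $r$ crosses $R$. So $r\in W_J$, and $r$ separates $v$ from $u$. By $(*)$, a combinatorial geodesic from $uo$ to $\pi_C(uo)$ contains a vertex $z$ with $d_X(z,rz)$ bounded. Now $\pi_C(z)=\pi_C(uo)$, and $\pi_C$ commutes with $r$. Thus $r$ moves $\pi_C(uo)$ a bounded distance, and $v$ is close to $N(r)$. By Lemma~\ref{lem:chain}, $d(v,g_R(u))$ is bounded.
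\end{proof}

\subsection{Residues of indefinite type}
The next proposition shows that a disagreement between two medians cannot first appear in a residue of indefinite type. It makes no assumption relating $X$ to $Y$.

\begin{proposition}\label{prop:indefinite}
Let $\Lambda\subset S$ be irreducible and indefinite. For every integer $K\geq0$ there is $K'$ with the following property. Let $a,b,c\in W$, put $p=\mu_X(a,b,c)$ and $p'=\mu_Y(a,b,c)$, and let $R$ be a residue of type $\Lambda$. If $d_Q(p,p')\le K$ for all residues $Q\subsetneq R$, then $d_R(p,p')\le K'$.
\end{proposition}

\begin{proof}
Put $k=K+2\nu+1$ and $\ell=\kappa(4k+1)$. Let $n=d_R(p,p')$. We may assume that $n\geq\ell$.

Take a geodesic in $R$ from $g_R(p)$ to $g_R(p')$. All of its walls cross $R$ and separate $p$ from $p'$. Let $\gamma$ be a subpath of length $\ell$, running from $u$ to $u'$, whose distance from each end of the geodesic is at least $(n-\ell-1)/2$. By Lemma~\ref{lem:chain}, the walls of $\gamma$ contain a chain $r_0,\dots,r_{4k}$. Its halfspaces
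\[
\h_0\supsetneq\h_1\supsetneq\dots\supsetneq\h_{4k}
\]
contain $p'$ and $u'$, and contain neither $p$ nor $u$.

Two of $a,b,c$ lie on the same side of $r_{2k}$. After relabeling them, and possibly exchanging $X$ with $Y$ and reversing the chain, we may assume that $a,b\in\h_{2k}$. Let $m$ be a vertex of $\gamma$ in $N(r_k)$. Then $R=mW_\Lambda$, and we put $R^\perp=mW_{\Lambda^\perp}$.

\medskip
\noindent\textbf{Claim.} \emph{Each of the geodesics $[po,ao]$ and $[po,bo]$ passes close to $R^\perp o$.}

\begin{proof}[Proof of Claim]
We treat $a$; the argument for $b$ is the same. The wall $r_k$ separates $p$ from $a$. So, by $(*)$, there is $w\in N(r_k)$ with $wo$ close to $[po,ao]$. Let $\mathcal M$ be the set of walls other than $r_k$ that separate $w$ from $g_{R^\perp}(w)$. It suffices to bound $|\mathcal M|$.

A wall $r\in\mathcal M$ does not cross $R^\perp$. Hence it separates $w$ from $m$, and $r\notin mW_{\Lambda^\perp}m^{-1}$. Since $r\neq r_k$, it separates the pair $\{w,r_kw\}$ from the pair $\{m,r_km\}$. So $r$ crosses $r_k$. We divide $\mathcal M$ into three classes.

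\smallskip
\emph{Walls that cross $r_0$ or $r_{2k}$.} Suppose that $\mathcal M$ contains a chain of $2\nu+2$ walls, all crossing $r_0$. These walls cross each of $r_0,\dots,r_k$. The group $\Pc(r_\nu,\dots,r_{k-\nu})$ is the stabilizer of a residue $Q\subset R$. More than $K$ walls cross $Q$ and separate $p$ from $p'$, so $Q=R$. Thus
\[
\Pc(r_\nu,\dots,r_{k-\nu})=\Pc(r_0,\dots,r_k)=mW_\Lambda m^{-1},
\]
which is not affine. By Theorem~\ref{thm:grid}, some reflection of $\mathcal M$ centralizes this group. By Theorem~\ref{thm:krammer}(i), that reflection lies in $mW_{\Lambda^\perp}m^{-1}$, a contradiction. The same argument applies to $r_k,\dots,r_{2k}$. By Lemma~\ref{lem:chain}, this class has at most $2\kappa(2\nu+1)$ members.

\smallskip
\emph{Walls that separate $u$ from $u'$.} There are at most $\ell$ of these.

\smallskip
\emph{The remaining walls.} Let $r$ be one of them. Since $r$ crosses $r_k$, both of its halfspaces meet $\h_0$. As $r$ does not cross $r_0$, the set $W\setminus\h_0$ lies on one side of $r$. Similarly, $\h_{2k}$ lies on one side of $r$. The first set contains $p$ and $u$, and the second contains $a$ and $u'$. Since $r$ does not separate $u$ from $u'$, the elements $p$, $a$ and all vertices of $\gamma$ lie on the same side of $r$. But $r$ separates $w$ from $m\in\gamma$, so it separates $w$ from both $p$ and $a$. By Lemma~\ref{lem:track}, $w$ is close to $N(r)$. By Lemma~\ref{lem:chain}, this class has bounded size.
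\end{proof}

Let $x=\med(ao,bo,co)$, a vertex of $X$ close to $po$. By convexity of the $\CAT$ metric, the Claim also holds for $[x,ao]$ and $[x,bo]$. Hence there are vertices $z\in I(x,ao)$ and $z'\in I(x,bo)$ close to $R^\perp o$. Since $x\in I(ao,bo)$, we have $x\in I(z,z')$.

By Proposition~\ref{prop:cc}(ii), the set $R^\perp o$ is at bounded Hausdorff distance from a convex subcomplex. So $x$ is close to $R^\perp o$ by~\eqref{eq:interval}, and $p$ is close to $R^\perp$. The projection $g_R$ sends all of $R^\perp$ to $m$. Therefore $d(g_R(p),m)$ is bounded. This distance is at least $(n-\ell-1)/2$, so $n$ is bounded.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) clearly implies (ii). It implies (iii) because the coarse median structure determines the convex-cocompact subgroups. Consider the following condition.
\begin{itemize}
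\item[(iv)] $X$ and $Y$ agree on $W_{\Lambda^+}$ for every irreducible affine $\Lambda\subset S$.
\end{itemize}
Each $W_{\Lambda^+}$ lies in a maximal virtually abelian standard parabolic subgroup, so (ii) implies (iv). By Proposition~\ref{prop:cc}(i), the translation subgroup of $W_{\Lambda^+}$ is convex-cocompact in both cubulations. By Lemma~\ref{lem:frame}, its frame is determined by its convex-cocompact cyclic subgroups, so (iii) implies (iv) as well.

It remains to deduce (i) from (iv). For $a,b,c\in W$, write $p=\mu_X(a,b,c)$ and $p'=\mu_Y(a,b,c)$. We prove by induction on $|\Lambda|$ that $d_R(p,p')$ is bounded, uniformly over all $a,b,c$ and all residues $R=wW_\Lambda$. The case $\Lambda=S$ is (i).

If $W_\Lambda$ is finite, there is nothing to prove. If $\Lambda$ has components $\Lambda_1,\dots,\Lambda_j$ with $j\ge2$, then each reflection of $W_\Lambda$ lies in one factor. Hence $d_R=\sum_i d_{wW_{\Lambda_i}}$, and the induction hypothesis applies. If $\Lambda$ is irreducible and indefinite, we combine the induction hypothesis with Proposition~\ref{prop:indefinite}.

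Finally, let $\Lambda$ be irreducible and affine. Put $R^+=wW_{\Lambda^+}$ and $g=g_{R^+}$. By Proposition~\ref{prop:cc}(i) and Lemma~\ref{lem:gate}, the elements $g(p)$ and $g(p')$ are close to
\[
\mu_X(g(a),g(b),g(c))\quad\text{and}\quad\mu_Y(g(a),g(b),g(c)),
\]
respectively. These two elements are close to each other by (iv) and equivariance. Thus $d_R(p,p')\le d_{R^+}(p,p')$ is bounded.
\end{proof}

\section{Application: Right-angled Coxeter groups}\label{sec:racg}

In this section, $W=W_\Gamma$. For a set $\Lambda$ of vertices, $\Lambda^\perp$ is the set of vertices adjacent to all of $\Lambda$. The irreducible affine sets are exactly the diagonals. For a diagonal $\delta=\{x,y\}$, let $t_\delta$ be one of $xy$ and $yx$.

An induced square $\Delta$ is the union of two diagonals $\delta$ and $\delta'$, and we fix an order on them. The square is bonded exactly when some vertex outside $\Delta$ is adjacent to both vertices of one diagonal, but not to both vertices of the other. Hence
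\begin{equation}\label{eq:loose}
\Delta\text{ is loose}\iff \delta'\text{ is a component of }\delta^\perp\text{ and }\delta\text{ is a component of }\delta'^\perp.
\end{equation}
As before, components are taken in the Coxeter diagram.

\subsection{The marking of a cubulation}
Fix a cubulation $X$ of $W$. Call a diagonal $\delta$ \emph{straight} if $\langle t_\delta\rangle$ is convex-cocompact. If $\delta$ is not straight, a \emph{partner} of $\delta$ is a diagonal $\delta'\subset\delta^\perp$ such that $\langle t_\delta,t_{\delta'}\rangle$ is convex-cocompact. There is at most one partner, since two such subgroups would intersect in $\langle t_\delta\rangle$.

\begin{lemma}\label{lem:partner}
Let $\delta$ be a diagonal that is not straight. Then $\delta$ has a partner $\delta'$. The diagonal $\delta'$ is not straight, its partner is $\delta$, and the square $\delta\cup\delta'$ is loose. The frame of $\langle t_\delta,t_{\delta'}\rangle$ consists of the two lines $\R(\alpha t_\delta\pm\beta t_{\delta'})$, for some positive integers $\alpha$ and $\beta$.
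\end{lemma}

\begin{proof}
Let $\delta_0=\delta,\delta_1,\dots,\delta_k$ be the components of $\delta^+$, and put $t_i=t_{\delta_i}$. By Proposition~\ref{prop:cc}(i), the group $T=\langle t_0,\dots,t_k\rangle$ has a frame. Conjugation by a vertex of $\delta_i$ induces the linear map $\rho_i$ that negates $t_i$ and fixes the other $t_j$. By Lemma~\ref{lem:frame}(i), each $\rho_i$ permutes the lines of the frame.

The lines are independent and the $(-1)$-eigenspace of $\rho_i$ has dimension one. So there are two possibilities. Either $\R t_i$ belongs to the frame and all other lines are fixed pointwise, or $\rho_i$ exchanges two lines and fixes all the others pointwise.

Consider the second case, and let $L$ and $\rho_iL$ be the exchanged lines. They are the only lines of the frame with nonzero $t_i$-coordinate. Since $L\neq\R t_i$, the line $L$ has nonzero $t_j$-coordinate for some $j\ne i$. Then $\rho_jL$ is different from $L$ and has nonzero $t_i$-coordinate, so $\rho_jL=\rho_iL$. Thus $\rho_i\rho_j$ preserves $L$, which forces all other coordinates of $L$ to vanish. As the lines are rational, they are $\R(\alpha t_i\pm\beta t_j)$ for some positive integers $\alpha$ and $\beta$. By Lemma~\ref{lem:frame}(i), neither $\delta_i$ nor $\delta_j$ is straight, and they are partners of each other.

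Since $\delta$ is not straight, the second case holds for $i=0$. So $\delta$ has a partner $\delta'$, which is a component of $\delta^\perp$. Applying this conclusion to $\delta'$, whose unique partner is $\delta$, we find that $\delta$ is a component of $\delta'^\perp$. The square is loose by~\eqref{eq:loose}.
\end{proof}

The \emph{marking of $X$} consists of the squares $\delta\cup\delta'$ formed by partners, with the slopes $\alpha/\beta$ given by Lemma~\ref{lem:partner}. No two of these squares share a diagonal, because partners are unique.

\begin{proposition}\label{prop:marking}
Two cubulations of $W_\Gamma$ induce the same coarse median structure if and only if they have the same marking.
\end{proposition}

\begin{proof}
The marking is defined in terms of convex-cocompact subgroups, so it depends only on the structure. Conversely, let $\delta$ be any diagonal. The two cases in the proof of Lemma~\ref{lem:partner} describe the frame of the translation subgroup of $W_{\delta^+}$. It has one line $\R t_i$ for each straight component $\delta_i$, and two lines $\R(\alpha t_i\pm\beta t_j)$ for each pair of partners. So the marking determines this frame. By Lemma~\ref{lem:frame}(ii), two cubulations with the same marking satisfy condition (iv) in the proof of Theorem~\ref{thm:main}, and therefore agree on $W$.
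\end{proof}

\subsection{Rotating a loose square}
We now show that looseness is the only obstruction for a single square. The construction is a cubical form of the basic construction for reflection groups~\cite[Chapter~5]{Davis}, with a rotated plane as its chamber. The semidirect product used below is a special case of~\cite{BD}.

\begin{proposition}\label{prop:rotate}
Let $\Delta=\delta\cup\delta'$ be a loose square, and let $\alpha,\beta$ be positive integers. Then $W_\Gamma$ has a cubulation whose marking contains $\Delta$ with slope $\alpha/\beta$.
\end{proposition}

\begin{proof}
Write $\delta=\{x,y\}$ and $\delta'=\{u,v\}$. Let $E$ be the plane with its standard square tiling, and let $W_\Delta$ act on $E$ by
\begin{align*}
x(\xi,\eta)&=(-\eta,-\xi), & y(\xi,\eta)&=(\beta-\eta,\beta-\xi),\\
u(\xi,\eta)&=(\eta,\xi), & v(\xi,\eta)&=(\eta+\alpha,\xi-\alpha).
\end{align*}
These are the reflections in the sides of the rectangle $0\le\xi+\eta\le\beta$, $0\le\xi-\eta\le\alpha$, and they preserve the tiling. So $E$ is a cubulation of $W_\Delta$. The elements $yx$ and $vu$ translate by $(\beta,\beta)$ and $(\alpha,-\alpha)$. Hence the frame of $\langle t_\delta,t_{\delta'}\rangle$ in $E$ consists of the lines $\R(\alpha t_\delta\pm\beta t_{\delta'})$. It suffices to embed $E$, equivariantly and as a convex subcomplex, in a cubulation of $W$.

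For a vertex $s\notin\Delta$, let $\Delta_s$ be the set of vertices of $\Delta$ adjacent to $s$. Since $\Delta$ is loose, either $\Delta_s=\Delta$ or $\Delta_s$ contains no diagonal. In the second case, $W_{\Delta_s}$ is finite. Let
\[
\Sigma=\{(s,wW_{\Delta_s})\mid s\notin\Delta,\ w\in W_\Delta\}.
\]
Join two elements of $\Sigma$ if their first entries are adjacent in $\Gamma$ and their second entries intersect. Let $W'$ be the right-angled Coxeter group defined by this graph, on which $W_\Delta$ acts by left multiplication on the cosets. The assignments
\[
s\mapsto(s,W_{\Delta_s})\qquad\text{and}\qquad(s,wW_{\Delta_s})\mapsto wsw^{-1},
\]
together with the identity on $W_\Delta$, respect the defining relations. They give mutually inverse isomorphisms between $W$ and $W'\rtimes W_\Delta$.

Let $Z$ be the Davis complex of $W'$. It is a finite-dimensional $\CAT$ cube complex with vertex set $W'$, and each of its cubes $c$ is labeled by a clique $\tau(c)\subset\Sigma$. The group $W$ acts on $Z$, with $W'$ acting by left multiplication and $W_\Delta$ by automorphisms of $W'$. It also acts on $E$, through the quotient $W_\Delta$.

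Fix a vertex $e_0\in E$. For $r=(s,wW_{\Delta_s})\in\Sigma$, let $E_r$ be the smallest convex subcomplex containing $wW_{\Delta_s}e_0$. This assignment is $W_\Delta$-equivariant. If $r$ and $r'$ are joined, then $E_r\cap E_{r'}\neq\emptyset$. So, by the Helly property, $E_\tau=\bigcap_{r\in\tau}E_r$ is nonempty and convex for every clique $\tau$, where $E_\emptyset=E$. Define the $W$-invariant subcomplex
\[
X=\bigcup_{c}\;c\times E_{\tau(c)}\ \subset\ Z\times E .
\]

\emph{The complex $X$ is $\CAT$.} The preimage of each open cube $c$ under the projection $X\to Z$ is the product of that open cube with the contractible complex $E_{\tau(c)}$. By induction over the skeleta of $Z$, the projection is a homotopy equivalence. Thus $X$ is contractible.

The vertices of the link at $(g,e)$ are the edges of $E$ at $e$ and the $r\in\Sigma$ with $e\in E_r$. In a pairwise adjacent family of these, the edges of $E$ span a cube $\sigma$ of $E$, and the elements of $\Sigma$ form a clique $\tau$. Each of these edges lies in $E_\tau$, so $\sigma\subset E_\tau$ by convexity. Hence the family spans a simplex, and the link is flag.

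\emph{The action is proper and cocompact.} The vertex set of $X$ is $W'\times E^{(0)}$. It consists of finitely many $W$-orbits, and the stabilizer of $(1,e)$ is the finite stabilizer of $e$ in $W_\Delta$. Each $s$ with $\Delta_s=\Delta$ contributes just one element to $\Sigma$. The other elements of $\Sigma$ form finitely many $W_\Delta$-orbits, and their subcomplexes $E_r$ are bounded. Since $W_\Delta$ acts properly on $E$, each vertex of $E$ lies in only finitely many $E_r$. So $X$ is locally finite.

Finally, $\{1\}\times E$ is $W_\Delta$-invariant and connected, and its links are full subcomplexes of those of $X$. It is therefore convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:racg}]
The first two assertions are Propositions~\ref{prop:marking} and~\ref{prop:rotate}. If every induced square is bonded, the only marking is the empty one, so every cubulation induces the structure of the Davis complex. If $\Gamma$ has a loose square, its different slopes give infinitely many structures. There are only countably many markings, and hence only countably many structures.
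\end{proof}

Proposition~\ref{prop:rotate} treats one square at a time, because it uses a retraction onto that square. To turn Theorem~\ref{thm:racg} into a list of all the structures, one would have to rotate several squares independently.

\begin{question}\label{q}
Is every marking of $\Gamma$ the marking of a cubulation of $W_\Gamma$?
\end{question}

\end{document}
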